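\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbf P}
\newcommand{\tX}{\widetilde X}
\newcommand{\hV}{\widehat V}

\begin{document}

\title[Analytic torsion for Borcea-Voisin threefolds: a direct proof]
{A direct proof of Yoshikawa's formula for the BCOV invariant of Borcea-Voisin threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yoshikawa expressed the BCOV invariant of a Borcea-Voisin threefold in terms of the holomorphic torsion invariant of the underlying $K3$ surface with involution and the Dedekind $\eta$-function. His proof compares the singularities of the two sides on a compactified moduli space. We prove the formula for all types at once, without using any degeneration. The logarithm of the ratio of the two sides is an integral of local quantities. A choice of metrics concentrates this integral on the normal bundle of the fixed curve, where it is locally homogeneous and therefore independent of the moduli.
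\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Bershadsky-Cecotti-Ooguri-Vafa \cite{BCOV} identified the genus-one string amplitude of a Calabi-Yau threefold $X$ with a combination of Ray-Singer analytic torsions. Fang-Lu-Yoshikawa \cite{FLY} normalized this combination to a number $\tau_{\rm BCOV}(X)$ which depends only on the complex structure, the \emph{BCOV invariant}.

Let $(S,\theta)$ be a $2$-elementary $K3$ surface, that is, a $K3$ surface with a holomorphic involution acting by $-1$ on $H^{0}(S,K_{S})$. Its \emph{type} is the isometry class $M$ of the lattice $H^{2}(S,\mathbf Z)^{\theta}$. By Nikulin \cite{Nik80}, \cite{Nik83}, there are $75$ types, and two pairs of the same type are deformation equivalent. In \cite{Y04}, Yoshikawa attached to $(S,\theta)$ an invariant $\tau_{M}(S,\theta)$ built from equivariant analytic torsion. If $T$ is an elliptic curve, the blow-up of $(S\times T)/\theta\times(-1)_{T}$ along its singular locus is a Calabi-Yau threefold $\tX_{(S,\theta,T)}$, the \emph{Borcea-Voisin threefold} \cite{Bor}, \cite{Voi}. Harvey-Moore \cite{HM} related the two kinds of torsion when $\theta$ has no fixed points. The general relation is the main theorem of \cite{Y14}.

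\begin{theorem}[Yoshikawa]
\label{thm:main}
For each type $M$ there is a constant $C_{M}$ such that
$$
\tau_{\rm BCOV}(\tX_{(S,\theta,T)})=C_{M}\,\tau_{M}(S,\theta)^{-4}\,\|\eta(T)^{24}\|^{2}
$$
for all $(S,\theta)$ of type $M$ and all elliptic curves $T$. Here $\|\eta(T)^{24}\|^{2}=(\Im\varOmega)^{12}|\eta(\varOmega)|^{48}$, where $\varOmega$ is the period of $T$ and $\eta$ is the Dedekind function.
\end{theorem}

Let $F$ be the logarithm of the ratio of the two sides. In \cite{Y14}, $F$ is shown to be pluriharmonic on the moduli space, and its singularities on the Baily-Borel compactification are then removed. This requires the theorems of \cite{Y15} on BCOV invariants of degenerating threefolds, the theorems of \cite{Y04} on degenerating $2$-elementary $K3$ surfaces, two local models of degeneration with a test lattice for each, and a separate argument when $\operatorname{rk}M\geq18$. The later work \cite{EFM} gives general formulas for singularities of this kind.

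The purpose of this paper is to give a proof which needs none of these ingredients. It has three steps.
\begin{enumerate}
\item The product formula computes the torsion of the invariant forms on $S\times T$. The right hand side of Theorem~\ref{thm:main} comes from this.
\item One passes from $S\times T$ to $\tX_{(S,\theta,T)}$ by a blow-up and a double cover, and both are divisors in $\PP^{1}$-bundles. Hence $F$ is, up to a topological constant, an integral of local quantities.
\item Away from the fixed curve $C=S^{\theta}$ the geometry is locally a product and contributes a Chern number. Near $C$ we rescale the normal direction. In the limit the geometry is locally homogeneous over $C$, so its contribution depends only on the genera and areas of the components of $C$.
\end{enumerate}
None of the integrals has to be evaluated. The analytic input consists of the general anomaly, immersion and submersion formulas for equivariant Quillen metrics \cite{Bis95}, \cite{Ma00}. The first two already underlie \cite{Y04} and \cite{Y15}, and the third is needed only for $\PP^{1}$-bundles. The only fact we use about the moduli space is that it is connected. In particular the orbifold is compared directly with its resolution; a direct comparison is asked for in the introduction of \cite{Y14}.

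Several ideas are taken from earlier work. Step (1) is the observation of Harvey-Moore, worked out for Ricci-flat metrics in \cite[Sect.\,8]{Y14}. Quillen metrics were compared under blow-ups by Bismut \cite{Bis97}, and under branched coverings by Ma \cite{Ma24}, whose embedding in a $\PP^{1}$-bundle we use. The closest work is that of Zhang \cite{Zh19}, \cite{Zh20}, who combined the locality of such comparisons with the deformation to the normal cone to obtain a blow-up formula for BCOV invariants of pairs; see also \cite{FZ}. Our rescaling is a metric form of that deformation. In \cite{Zh19} he also related his invariant to $\tau_{M}$ for certain del Pezzo quotients $S/\theta$, by means of degenerations.

Section~\ref{sect:1} recalls the two invariants and carries out step (1). Section~\ref{sect:2} states the formulas for Quillen metrics. Section~\ref{sect:3} contains steps (2) and (3).

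\section{Holomorphic torsion invariants}
\label{sect:1}

Throughout, $G=\{1,\iota\}$ is the group of order $2$. It acts holomorphically, possibly trivially, on all manifolds and vector bundles, and all metrics are $G$-invariant. We write $\Theta_{A}$ for the holomorphic tangent bundle of $A$, and $dd^{c}=\frac{1}{2\pi i}\bar\partial\partial$.

\subsection{Analytic torsion}
Let $(A,\gamma)$ be a compact K\"ahler manifold of dimension $n$ and let $\xi$ be a holomorphic Hermitian vector bundle on $A$. Let $E_{q}(\lambda)$ be the eigenspaces of the Laplacian $(\bar\partial+\bar\partial^{*})^{2}$ on $\xi$-valued $(0,q)$-forms. For $g\in G$, set
$$
\zeta_{q,g}(s)=\sum_{\lambda>0}\lambda^{-s}\operatorname{Tr}(g|_{E_{q}(\lambda)}),
\qquad
\tau_{g}(A,\xi)=\exp\Bigl\{-\sum_{q}(-1)^{q}q\,\zeta'_{q,g}(0)\Bigr\}.
$$
We write $\tau=\tau_{1}$ and omit $\xi$ when $\xi=\cO_{A}$. The torsion of the complex of $G$-invariant forms is $\tau^{G}=(\tau_{1}\tau_{\iota})^{1/2}$.

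Let $\chi_{g}(\xi)=\sum_{q}(-1)^{q}\operatorname{Tr}(g|_{H^{q}(A,\xi)})$. The complex $(E_{\bullet}(\lambda),\bar\partial)$ is exact for $\lambda>0$. Combined with the Hodge $*$-operator and with separation of variables, respectively, this gives the classical identities (cf.\ \cite{RS})
\begin{equation}
\label{eqn:duality}
\tau_{g}(A,\Omega_{A}^{n-p})=\tau_{g}(A,\Omega_{A}^{p})^{(-1)^{n+1}},
\end{equation}
\begin{equation}
\label{eqn:product}
\tau_{g}(A\times A',\xi\boxtimes\xi')=\tau_{g}(A,\xi)^{\chi_{g}(\xi')}\,\tau_{g}(A',\xi')^{\chi_{g}(\xi)}.
\end{equation}

For connected $A$, set $\Vol(A)=(2\pi)^{-n}\int_{A}\gamma^{n}/n!$. In general, $\Vol(A)$ denotes the product of the volumes of the components. For a holomorphic $n$-form $\Xi$, set
$$
|\Xi|^{2}=\frac{i^{n^{2}}\Xi\wedge\overline{\Xi}}{\gamma^{n}/n!},
\qquad
\|\Xi\|^{2}=(2\pi)^{-n}\int_{A}i^{n^{2}}\Xi\wedge\overline{\Xi}.
$$

\subsection{The two invariants}
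Let $X$ be a Calabi-Yau threefold with a K\"ahler form and a non-zero holomorphic $3$-form $\Xi$. By \eqref{eqn:duality}, its BCOV torsion $\prod_{p}\tau(X,\Omega_{X}^{p})^{(-1)^{p}p}$ equals $\tau(X,\Omega_{X}^{1})\tau(X)^{-3}$. Let $\Vol_{L^{2}}H^{2}(X,\mathbf Z)$ be the Gram determinant of an integral basis of $H^{2}(X,\mathbf R)$ for the $L^{2}$-metric. After cancelling the powers $\Vol(X)^{\pm\chi(X)/12}$, the definition of the BCOV invariant \cite[Def.\,1.3]{Y14} reads
\begin{equation}
\label{eqn:BCOV}
\begin{aligned}
\log\tau_{\rm BCOV}(X)
&=\log\frac{\tau(X,\Omega_{X}^{1})\,\tau(X)^{-3}}{\Vol(X)^{3}\,\Vol_{L^{2}}H^{2}(X,\mathbf Z)}
\\
&\quad+\frac{\chi(X)}{12}\log\|\Xi\|^{2}-\frac{1}{12}\int_{X}c_{3}(\Theta_{X})\log|\Xi|^{2}.
\end{aligned}
\end{equation}

Let $(S,\theta)$ be of type $M$, let $r=\operatorname{rk}M$, and let $C=S^{\theta}$. Then $C$ is a smooth curve, possibly empty or disconnected, and $\chi(C)=2r-20$ by the Lefschetz formula. Choose an invariant K\"ahler form and a non-zero holomorphic $2$-form $\sigma$ on $S$. After collecting the powers of $\Vol(S)$, the definition of $\tau_{M}$ \cite[Sect.\,2.2]{Y14} reads
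\begin{equation}
\label{eqn:tauM}
\begin{aligned}
\log\tau_{M}(S,\theta)
&=\log\{\tau_{\theta}(S)\Vol(S)\,\tau(C)\Vol(C)\}
\\
&\quad-\frac{r-10}{4}\log\|\sigma\|^{2}+\frac{1}{8}\int_{C}c_{1}(\Theta_{C})\log|\sigma|^{2}.
\end{aligned}
\end{equation}
The numbers \eqref{eqn:BCOV} and \eqref{eqn:tauM} do not depend on the K\"ahler forms, on $\Xi$, or on $\sigma$ (\cite[Th.\,4.16]{FLY}, \cite{Y04}).

We always write $T$ as the quotient of the $w$-plane by a lattice of covolume $1$, with K\"ahler form $\gamma_{T}=\frac{i}{2}dw\wedge d\bar w$. By the Kronecker limit formula \cite{RS}, $\tau(T)^{-12}$ is a universal multiple of $\|\eta(T)^{24}\|^{2}$. So Theorem~\ref{thm:main} says that
$$
F(S,\theta,T):=\log\tau_{\rm BCOV}(\tX_{(S,\theta,T)})+4\log\tau_{M}(S,\theta)+12\log\tau(T)
$$
depends only on $M$.

\subsection{The torsion of $S\times T$}
Let $\iota$ act on $V:=S\times T$ by $\theta\times(-1)_{T}$.

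\begin{lemma}
\label{lem:product}
For the product of any invariant K\"ahler metric on $S$ with $\gamma_{T}$,
$$
\tau^{G}(V,\Omega_{V}^{1})\,\tau^{G}(V)^{-3}=\tau(T)^{-12}\,\tau_{\theta}(S)^{-4}.
$$
\end{lemma}

\begin{proof}
The virtual bundle $\Omega_{V}^{1}-3\cO_{V}$ is the pull-back of $\xi=\Omega_{S}^{1}+\cO_{S}\,dw-3\cO_{S}$, where $\iota$ acts on $dw$ by $-1$. We apply \eqref{eqn:product}.

For $g=1$ we have $\chi_{1}(\cO_{T})=0$ and $\chi_{1}(\xi)=-20+2-6$, so the torsion is $\tau(T)^{-24}$.

For $g=\iota$ we have $\chi_{\iota}(\cO_{T})=2$. Also $\tau_{\iota}(T)=1$, because $-1$ permutes the non-trivial characters of $T$ without fixed points. By \eqref{eqn:duality}, $\tau_{\theta}(S,\Omega_{S}^{1})=1$, so $\tau_{\iota}(S,\xi)=\tau_{\theta}(S)^{-4}$ and the torsion is $\tau_{\theta}(S)^{-8}$. Take the geometric mean.
\end{proof}

\section{Equivariant Quillen metrics}
\label{sect:2}

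\subsection{Characteristic forms}
The equivariant Todd and Chern character forms $\Td_{g}(\xi)$, $\ch_{g}(\xi)$ live on the fixed locus $A^{g}$. They are universal polynomials in the Chern forms of the eigenbundles of $g$ on $\xi|_{A^{g}}$.

We fix representatives of the Bott-Chern classes of \cite{BGS88}. Let $0\to\xi'\to\xi\to\xi''\to0$ be exact, with metrics $h',h,h''$. Regard $h'$ and $h''$ as semi-positive forms on $\xi$, through the $h$-orthogonal projection onto $\xi'$ and the quotient map. On $A\times\PP^{1}$, let $\widetilde\xi$ be the locally free subsheaf $\xi+\xi'(\infty)$ of $\xi(\infty)$. Over $\zeta\in\mathbf C$, give it the metric
$$
u^{2}h+u(1-u)h'+(1-u)h'',\qquad u=(1+|\zeta|^{2})^{-1}.
$$
This metric extends smoothly over $\infty$, and $\widetilde\xi$ restricts isometrically to $\xi$ at $0$ and to $\xi'\oplus\xi''$ at $\infty$. The construction is local on $A$. It commutes with pull-backs, with orthogonal sums, and with tensoring by a Hermitian bundle. For $\varphi=\Td_{g}$ or $\ch_{g}$, set
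\begin{equation}
\label{eqn:BC}
\widetilde\varphi(\xi',\xi,\xi'')=-\int_{\PP^{1}}\varphi(\widetilde\xi)\log|\zeta|^{2}.
\end{equation}
A change of metric is the case $\xi''=0$.

\begin{definition}
A \emph{logarithmic integral} is an expression $\int_{A}\Phi\log|e|^{2}$. Here $\Phi$ is a polynomial with constant coefficients in the Chern forms of some holomorphic Hermitian bundles on $A$, and $e$ is a generically non-zero meromorphic section of a Hermitian line bundle.
\end{definition}

The integrals in \eqref{eqn:BCOV} and \eqref{eqn:tauM} are logarithmic. By \eqref{eqn:BC}, so are all the integrals in the next theorem.

\subsection{The anomaly, immersion and submersion formulas}
Set
$$
\lambda(A,\xi)=\bigotimes_{q}\bigl(\det H^{q}(A,\xi)^{G}\bigr)^{(-1)^{q}}.
$$
This line has an $L^{2}$-metric $|\cdot|$ and a Quillen metric $\|\cdot\|^{2}=\tau^{G}(A,\xi)\,|\cdot|^{2}$. Exact sequences of coherent sheaves induce isomorphisms of these lines \cite{KM}; we ignore their signs. Suppose that $G$ acts trivially on $A$. If it acts trivially on $\xi$, we get the usual Quillen metric. If $\iota$ acts on $\xi$ by $-1$, there are no invariant forms, and $\lambda(A,\xi)=\mathbf C$ with its standard metric.

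\begin{theorem}[Bismut, Ma]
\label{thm:Quillen}
For each of the following canonical isomorphisms $\phi$, the number $\log\|\phi\|^{2}-\frac12(I_{1}+I_{\iota})$ is a linear combination of Chern numbers of the bundles involved on the fixed loci. The coefficients are universal, except that in {\rm(4)} they depend on $k$ and $\epsilon'$.
\begin{enumerate}
\item For an exact sequence of Hermitian bundles, $\phi\colon\lambda(A,\xi')\otimes\lambda(A,\xi'')\to\lambda(A,\xi)$ and
$$
I_{g}=\int_{A^{g}}\Td_{g}(\Theta_{A})\,\widetilde{\ch}_{g}(\xi',\xi,\xi'').
$$
\item For a change of K\"ahler form from $\gamma'$ to $\gamma$, $\phi$ is the identity of $\lambda(A,\xi)$ and
$$
I_{g}=\int_{A^{g}}\widetilde{\Td}_{g}\bigl((\Theta_{A},\gamma'),(\Theta_{A},\gamma),0\bigr)\ch_{g}(\xi).
$$
\item Let $D\subset A$ be a smooth invariant divisor, with normal bundle $N$ and the induced metrics. Give $\cO(D)$ a metric for which its canonical section $s$ has $|\nabla s|=1$ along $D$. Then $\phi\colon\lambda(A,\xi(-D))\otimes\lambda(D,\xi|_{D})\to\lambda(A,\xi)$ and
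$$
I_{g}=\int_{A^{g}\setminus D}\frac{\Td_{g}(\Theta_{A})\ch_{g}(\xi)}{\Td(\cO(D))}\log|s|^{2}
+\int_{D^{g}}\frac{\widetilde{\Td}_{g}(\Theta_{D},\Theta_{A},N)\ch_{g}(\xi)}{\Td_{g}(N)}.
$$
\item Let $\pi\colon P\to A$ be the bundle of lines in a Hermitian bundle $\mathcal E$ of rank $2$, with a K\"ahler form $\pi^{*}\gamma+\epsilon'c_{1}(\cO(1))$. Let $\xi_{k}=\pi^{*}\xi\otimes\cO(k)$, and give its direct images the $L^{2}$-metrics. Then $\phi\colon\bigotimes_{j}\lambda(A,R^{j}\pi_{*}\xi_{k})^{(-1)^{j}}\to\lambda(P,\xi_{k})$ and
$$
I_{g}=\int_{P^{g}}\widetilde{\Td}_{g}(\Theta_{P/A},\Theta_{P},\pi^{*}\Theta_{A})\ch_{g}(\xi_{k}).
$$
\end{enumerate}
\end{theorem}

\begin{proof}
These are published formulas, averaged over $g\in G$. For $g=1$ they go back to \cite{BGS88}, \cite{BL}, \cite{BB}.

Part (2) is \cite[Th.\,2.5]{Bis95}. Parts (1) and (3) are cases of \cite[Th.\,0.1]{Bis95}, with the empty submanifold in (1). In (3), the Bott-Chern current of $\xi(-D)\to\xi$ is given by \cite[Th.\,3.17]{BGS90} on the components of $A^{g}$ not contained in $D$. It vanishes on the other components, where the differential is zero. See also \cite[Sects.\,3, 4]{Ma24}.

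Part (4) is \cite[Th.\,3.1]{Ma00}, whose remaining term is the integral over $A^{g}$ of $\Td_{g}(\Theta_{A})$ times the equivariant torsion form. Modulo $\partial$- and $\bar\partial$-exact forms, the torsion form is unchanged if $\pi^{*}\gamma$ is dropped from the K\"ahler form \cite[Sect.\,2]{Ma00}. The fibration is then associated with the unitary frame bundle of $\mathcal E$, and its torsion form is $\ch_{g}(\xi)$ times a characteristic form of $\mathcal E|_{A^{g}}$ \cite[Sect.\,2]{BG}; this form is computed in \cite{Koh}. So the remaining term is a combination of Chern numbers.
\end{proof}

The condition in (3) is achieved by a local formula: given any metric on $\cO(D)$, divide it by $|s|^{2}+|\nabla s|^{2}$. We always do this, and account for the change of metric by (1). We call an isomorphism \emph{elementary} if it is obtained from those of Theorem~\ref{thm:Quillen} by tensor products, compositions and inverses.

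\section{BCOV invariants for Borcea-Voisin threefolds}
\label{sect:3}

\subsection{Set up}
\label{sect:3.1}
Let $Y=S/\theta$ and $Q=T/\pm1$. These are smooth, and we identify $C$ with its image in $Y$. The double covers $S\to Y$ and $T\to Q$ embed canonically in line bundles $L_{1}$ on $Y$ and $L_{2}$ on $Q$. The tautological sections $s_{1}$ on $S$ and $s_{2}$ on $T$ are anti-invariant and vanish simply along $C$ and $T[2]$. We omit obvious pull-backs from the notation.

Let $b\colon\hV\to V$ be the blow-up of $Z:=V^{\iota}=C\times T[2]$, with exceptional divisor $j\colon E\hookrightarrow\hV$. Then $E=\hV^{\iota}$ and $\tX:=\tX_{(S,\theta,T)}=\hV/G$. Let $\varpi\colon\hV\to\tX$ be the quotient map. Note that
\begin{equation}
\label{eqn:Euler}
\chi(\tX)=\tfrac12\{\chi(\hV)+\chi(E)\}=\tfrac32\chi(Z)=12(r-10).
\end{equation}

The invariant map $[s_{1}:s_{2}]$ sends $\hV$ to the $\PP^{1}$-bundle $\PP(L_{1}\oplus L_{2})$ over $Y\times Q$. The induced map on $\tX$ is an immersion, since local coordinates on $\tX$ can be chosen among $s_{1}/s_{2}$, $s_{2}/s_{1}$ and the coordinates of $Y\times Q$. Let $L$ be the pull-back of $\cO(-1)$ to $\tX$. Then $(s_{1},s_{2})$ is an anti-invariant section of $\varpi^{*}L$ with divisor $E$.

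Both $b$ and $\varpi$ factor through an equivariant embedding of $\hV$ as a divisor in a $\PP^{1}$-bundle:
$$
\hV\subset P_{b}:=\PP(L_{1}\oplus L_{2})\times_{Y\times Q}V\longrightarrow V,
\qquad
\hV\subset P_{\varpi}:=\PP(L\oplus\cO)\longrightarrow\tX.
$$
The first embedding is $[s_{1}:s_{2}]$, and $\cO(\hV)=L_{1}\otimes L_{2}\otimes\cO(1)$. The second is given by $(s_{1},s_{2})\colon\hV\to L$, with $\iota$ acting on $L$ by $-1$, and $\cO(\hV)=L^{2}\otimes\cO(2)$.

We now choose metrics. Fix a smooth function $\psi$ on $[0,\infty)$, positive on $(0,\infty)$, with $\psi(u)=u$ near $0$ and $\psi(u)=1$ for $u\geq1$. Take $\delta>0$ such that the discs of radius $2\delta$ about the points of $T[2]$ are embedded and disjoint. Define a metric on $L_{2}$ by
$$
|s_{2}|^{2}=a_{2}:=\psi\bigl(\operatorname{dist}(\cdot,T[2])^{2}/\delta^{2}\bigr).
$$
Then $a_{2}\gamma_{T}$ descends to a K\"ahler form on $Q$.

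A \emph{datum} on $Y$ is a triple $(\omega,a_{1},\sigma)$, consisting of a K\"ahler form $\omega$ on $Y$, a metric on $L_{1}$, recorded by the function $a_{1}=|s_{1}|^{2}$, and a nowhere vanishing anti-invariant holomorphic $2$-form $\sigma$ on $S$. A datum induces metrics on $L$, on $\cO(E)\cong\varpi^{*}L$, and on the bundles $\cO(1)$ and $\cO(\hV)$. Set $\Xi=\sigma\wedge dw$, regarded as a $3$-form on $\tX$, and
\begin{equation}
\label{eqn:forms}
\begin{aligned}
\gamma_{S}&=\omega+\epsilon\,dd^{c}a_{1},
&\gamma_{P_{b}}&=\gamma_{S}+\gamma_{T}+\epsilon'c_{1}(\cO(1)),
\\
\gamma_{\tX}&=\omega+a_{2}\gamma_{T}-\epsilon\,c_{1}(L),
&\qquad\gamma_{P_{\varpi}}&=\gamma_{\tX}+\epsilon'c_{1}(\cO(1)).
\end{aligned}
\end{equation}
These forms are K\"ahler for $0<\epsilon'\ll\epsilon\ll1$. For $\gamma_{S}$, the pull-back of $\omega$ degenerates only in the normal direction to $C$, where $dd^{c}a_{1}>0$. The other three are the usual K\"ahler forms on projective bundles, or a pull-back of one by an immersion. We give $V$ the form $\gamma_{S}+\gamma_{T}$, and submanifolds the induced metrics. Thus $\hV$ has two K\"ahler forms, one from each embedding.

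From now on, $\equiv$ denotes equality up to an additive constant depending only on $M$ and $\epsilon'$. All the above constructions work in families. So by Nikulin's theorem, Chern numbers and other topological invariants of these objects are $\equiv0$.

\subsection{Comparison of determinants}
We have $\varpi^{*}\colon H^{*}(\tX)\cong H^{*}(\hV)^{G}$. Hence $b^{*}$ gives isomorphisms $H^{0,q}(V)^{G}\cong H^{0,q}(\tX)$ and exact sequences
\begin{equation}
\label{eqn:blowup}
0\longrightarrow H^{1,q}(V)^{G}\longrightarrow H^{1,q}(\tX)\longrightarrow H^{0,q-1}(Z)\longrightarrow0,
\end{equation}
where the last map is restriction to $E$ followed by integration along the fibers of $\pi\colon E\to Z$. They induce isomorphisms
$$
\phi_{0}\colon\lambda(V,\cO)\to\lambda(\tX,\cO),
\qquad
\phi_{1}\colon\lambda(V,\Omega_{V}^{1})\otimes\lambda(Z,\cO)^{-1}\to\lambda(\tX,\Omega_{\tX}^{1}).
$$

\begin{lemma}
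\label{lem:elementary}
The isomorphisms $\phi_{0}$ and $\phi_{1}$ are elementary.
\end{lemma}

\begin{proof}
Let $f\colon\hV\to B$ be either $b$ or $\varpi$, and let $\pi\colon P\to B$ be the corresponding $\PP^{1}$-bundle. Numbers in parentheses refer to Theorem~\ref{thm:Quillen}.

\emph{(Step 1)} For $\xi=\cO_{B}$ or $\Omega_{B}^{1}$, apply (3) to
$$
0\to\pi^{*}\xi(-\hV)\to\pi^{*}\xi\to f^{*}\xi\to0,
$$
and apply (4) to its first two terms. The direct image of $\pi^{*}\xi$ is $\xi$, with its metric multiplied by a constant. The direct images of $\pi^{*}\xi(-\hV)$ vanish if $f=b$. If $f=\varpi$, the only one is $\xi\otimes(\varpi_{*}\cO_{\hV}/\cO_{\tX})$. Here $\iota$ acts by $-1$, so the determinant is metrically trivial. Therefore $f^{*}\colon\lambda(B,\xi)\to\lambda(\hV,f^{*}\xi)$ is an elementary isomorphism. Changing the K\"ahler form of $\hV$ by (2), we get the assertion for $\phi_{0}$.

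\emph{(Step 2)} Let $N^{*}$ be the conormal bundle of $\hV$ in $P$. On $\hV$ we have the exact sequences
\begin{gather*}
0\to f^{*}\Omega_{B}^{1}\to\Omega_{P}^{1}|_{\hV}\to\Omega_{P/B}^{1}|_{\hV}\to0,
\qquad
0\to N^{*}\to\Omega_{P}^{1}|_{\hV}\to\Omega_{\hV}^{1}\to0,
\\
0\to N^{*}\to\Omega_{P/B}^{1}|_{\hV}\to\Omega_{P/B}^{1}|_{E}\to0.
\end{gather*}
To see the third, note that $f$ is \'etale off $E$. Near $E$, with a fiber coordinate $v$, the equation of $\hV$ has the form $zv=z'$ if $f=b$, and $v^{2}=y$ if $f=\varpi$, where $z,z',y$ are among the coordinates of $B$. Its $v$-derivative vanishes simply along $E$.

Apply (1) to the first two sequences and (3) to the third. This gives an elementary isomorphism
$$
\lambda(\hV,f^{*}\Omega_{B}^{1})\otimes\lambda(E,\Omega_{P/B}^{1}|_{E})\cong\lambda(\hV,\Omega_{\hV}^{1}).
$$
It is the isomorphism induced by
\begin{equation}
\label{eqn:cotangent}
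0\to f^{*}\Omega_{B}^{1}\to\Omega_{\hV}^{1}\to\Omega_{P/B}^{1}|_{E}\to0.
\end{equation}
Indeed, $\Omega_{P}^{1}|_{\hV}$ contains $f^{*}\Omega_{B}^{1}\oplus N^{*}$ with quotient $\Omega_{P/B}^{1}|_{E}$, and the resulting decomposition of its determinant does not depend on which summand is factored out first \cite{KM}.

If $f=\varpi$, then $\iota$ acts on $\Omega_{P/B}^{1}|_{E}$ by $-1$, and its determinant is metrically trivial. If $f=b$, this bundle is $\Omega_{E/Z}^{1}$ with the trivial action. Integration along the fibers identifies $R^{1}\pi_{*}\Omega_{E/Z}^{1}$ with $\cO_{Z}$, with a constant metric. So (4) gives $\lambda(E,\Omega_{E/Z}^{1})\cong\lambda(Z,\cO)^{-1}$, and the invariant cohomology sequence of \eqref{eqn:cotangent} becomes \eqref{eqn:blowup}. Combining this with Step 1, and changing the metrics on $\hV$ and $\Omega_{\hV}^{1}$ by (2) and (1), we get the assertion for $\phi_{1}$.
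\end{proof}

\begin{lemma}
\label{lem:L2}
The $L^{2}$-norms of $\phi_{0}$ and $\phi_{1}$ satisfy
$$
\log|\phi_{0}|^{2}\equiv\log\frac{\Vol(\tX)}{\Vol(S)},
\qquad
\log|\phi_{1}|^{2}\equiv\log\frac{\Vol(S)\Vol(C)^{4}}{\Vol_{L^{2}}H^{2}(\tX,\mathbf Z)}.
$$
\end{lemma}

\begin{proof}
Only $q=0,3$ contribute to $\phi_{0}$, and only $q=1,2$ to $\phi_{1}$.

Since $H^{5}(V)^{G}=H^{5}(\tX)=0$, the groups $H^{3}(V)^{G}$ and $H^{3}(\tX)$ are primitive, as is $H^{1}(Z)$. On each of their Hodge components, the $L^{2}$-metric is therefore a universal multiple of $\int x\wedge\bar x$. The maps $b^{*}$ and $\varpi^{*}$ multiply this form by $1$ and $2$. The map $-j_{*}\pi^{*}$ splits \eqref{eqn:blowup} for $q=2$. It multiplies the form by $-1$, and its image is orthogonal to that of $b^{*}$. So $H^{0,3}$ and $H^{1,2}$ contribute constants. The formula for $\phi_{0}$ now comes from $H^{0,0}$.

For $q=1$, \eqref{eqn:blowup} is the sequence $0\to H^{2}(V)^{G}\to H^{2}(\tX)\to H^{0}(Z)\to0$, which is defined over $\mathbf Q$. It matches the integral generators of the determinants up to a rational factor, which is a topological invariant. The Gram determinant of $H^{0}(Z,\mathbf Z)$ is $\Vol(C)^{4}$. The decomposition $H^{2}(V)^{G}=H^{2}(S)^{\theta}\oplus H^{2}(T)$ is orthogonal. On $H^{2}(S)^{\theta}$ the metric is a multiple of $\int_{S}x\wedge *x'$, and $*$ is an involution of this space, so the Gram determinant is a fixed multiple of $|\det M|$. The generator of $H^{2}(T,\mathbf Z)$ has squared norm a fixed multiple of $\Vol(S)$. As $q=1$ enters $\lambda$ with exponent $-1$, the formula for $\phi_{1}$ follows.
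\end{proof}

\subsection{A local formula for $F$}

\begin{proposition}
\label{prop:local}
There is a finite list of logarithmic integrals such that
\begin{equation}
\label{eqn:local}
F(S,\theta,T)\equiv\sum_{\nu}\int_{A_{\nu}}\Phi_{\nu}\log|e_{\nu}|^{2}
\end{equation}
for every datum for which the forms \eqref{eqn:forms} are K\"ahler. Each $A_{\nu}$ is proper over $Y\times Q$, and over an open set $U\times U'$ the following hold.
\begin{itemize}
\item[(a)] The manifolds, bundles and sections in \eqref{eqn:local}, apart from $\sigma$ and $\Xi$, are canonically constructed from the double covers $S|_{U}\to U$ and $T|_{U'}\to U'$.
\item[(b)] Their metrics are fixed smooth expressions in $\epsilon$, $\epsilon'$, and finitely many derivatives of $\omega$, $\gamma_{T}$, $a_{2}\gamma_{T}$ and the metrics of $L_{1}$, $L_{2}$.
\end{itemize}
\end{proposition}

\begin{proof}
By the definition of Quillen metrics and Lemmas~\ref{lem:product} and \ref{lem:L2},
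$$
\begin{aligned}
\log\|\phi_{1}\|^{2}-3\log\|\phi_{0}\|^{2}
&\equiv\log\frac{\tau(\tX,\Omega_{\tX}^{1})\,\tau(\tX)^{-3}}{\Vol(\tX)^{3}\,\Vol_{L^{2}}H^{2}(\tX,\mathbf Z)}+12\log\tau(T)
\\
&\quad+4\log\{\tau_{\theta}(S)\Vol(S)\,\tau(C)\Vol(C)\}.
\end{aligned}
$$
Compare this with \eqref{eqn:BCOV} and \eqref{eqn:tauM}. Since $\log\|\Xi\|^{2}\equiv\log\|\sigma\|^{2}$, these two terms cancel in $F$ by \eqref{eqn:Euler}. As $Z$ consists of four copies of $C$, we obtain
$$
F\equiv\log\|\phi_{1}\|^{2}-3\log\|\phi_{0}\|^{2}
-\frac{1}{12}\int_{\tX}c_{3}(\Theta_{\tX})\log|\Xi|^{2}
+\frac{1}{8}\int_{Z}c_{1}(\Theta_{Z})\log|\sigma|^{2}.
$$
Now apply Theorem~\ref{thm:Quillen} to each isomorphism in the proof of Lemma~\ref{lem:elementary}. Every $A_{\nu}$ is a union of components of a fixed locus in one of $V,\tX,P_{b},P_{\varpi},\hV,E,Z$, possibly multiplied by $\PP^{1}$. Properties (a) and (b) hold for the objects of Section~\ref{sect:3.1} and for the exact sequences in that proof. They are preserved by the construction of $\widetilde\xi$ and by the normalization of the metric of $\cO(D)$.
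\end{proof}

By (a) and (b), the integrands in \eqref{eqn:local} make sense for any complex surface with an involution and a datum, whether it is compact or not.

\subsection{The integrands away from the fixed loci}

\begin{lemma}
\label{lem:T}
$F(S,\theta,T)$ does not depend on $T$.
\end{lemma}

\begin{proof}
Given two elliptic curves, use the same datum on $Y$ and the same small $\delta,\epsilon,\epsilon'$ for both. By (a) and (b), the integrands agree over the images in $Q$ of the four discs of radius $2\delta$.

Let $U'\subset Q$ be a small disc outside the images of the closed discs of radius $\delta$. There $T|_{U'}=U'\times G$, the bundle $L_{2}$ has a holomorphic frame of norm $1$, and $a_{2}\gamma_{T}=\gamma_{T}$ is flat. So over $U'$ each $A_{\nu}$ is the product of $U'$ with a manifold of smaller dimension, from which all the Hermitian bundles are pulled back. The top degree part of $\Phi_{\nu}$ therefore vanishes there.
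\end{proof}

From now on we fix $T$ and $\delta$.

\begin{lemma}
\label{lem:far}
There are numbers $\alpha,\beta$, depending only on $\epsilon$ and $\epsilon'$, with the following property. On any open subset of $Y$ where $a_{1}=1$, the push-forward to $Y$ of the sum of the integrands in \eqref{eqn:local} is $\alpha\,c_{1}(\Theta_{Y},\omega)^{2}+\beta\,c_{2}(\Theta_{Y},\omega)$.
\end{lemma}

\begin{proof}
Let $U$ be a small ball on which $a_{1}=1$. Choosing a sheet, we have $S|_{U}=U\times G$, and $s_{1}$ is a frame of $L_{1}$ of norm $1$. Over $U$, each manifold of Section~\ref{sect:3.1} is thus the product of $U$ with a compact $G$-manifold, namely the one obtained by replacing $S$ with the two-point set $G$. Each form \eqref{eqn:forms} is the sum of $\omega$ and a form on this second factor, which is independent of the datum.

Consequently every Hermitian bundle in \eqref{eqn:local} is an orthogonal sum of bundles $\xi_{1}\boxtimes\xi_{2}$, where $\xi_{1}$ is $\cO_{U}$, $\Theta_{U}$ or $\Omega_{U}^{1}$, and $\xi_{2}$ is independent of the datum. The functions $|e_{\nu}|$ also come from the second factor, with one exception. On $\tX|_{U}=U\times T$ we have $\log|\Xi|^{2}=\log|\sigma|^{2}+\log|dw|^{2}$. Here $c_{3}(\Theta_{\tX})=c_{2}(\Theta_{U})c_{1}(\Theta_{T})$ and $\int_{T}c_{1}(\Theta_{T})=0$, so the term with $\log|\sigma|^{2}$ pushes forward to zero. The integral over $Z$ does not occur, since $U\cap C=\emptyset$. Integration over the second factors leaves a fixed polynomial in the Chern forms of $(U,\omega)$.
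\end{proof}

Let $\mu$ be the signed measure on $Y$ obtained by pushing forward the integrands in \eqref{eqn:local} and subtracting $\alpha\,c_{1}(\Theta_{Y},\omega)^{2}+\beta\,c_{2}(\Theta_{Y},\omega)$. It vanishes on every open set where $a_{1}=1$. The Chern numbers of $Y$ depend only on $M$, so
\begin{equation}
\label{eqn:mu}
F(S,\theta,T)\equiv\mu(Y).
\end{equation}

\subsection{The integrands near the fixed curve}

\begin{proposition}
\label{prop:areas}
Let $(S,\theta)$ and $(S',\theta')$ be of type $M$. Suppose that there are K\"ahler classes on $S/\theta$ and $S'/\theta'$, and a bijection between the components of the two fixed curves, which preserves genus and area. Then $F(S,\theta,T)=F(S',\theta',T)$.
\end{proposition}

\begin{proof}
We describe the constructions for $(S,\theta)$. The parameters $\epsilon_{0},\epsilon,\epsilon'$ are chosen in this order, small enough for both surfaces.

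\emph{(Step 1)} Let $\omega_{C}$ be the K\"ahler form on $C$ which has constant curvature and the given area on each component. The differential of $s_{1}$ and the form $\sigma$ give isomorphisms $L_{1}|_{C}\cong N_{C/S}\cong K_{C}$. Choose a metric on $L_{1}$ extending the metric of $K_{C}$ defined by $\omega_{C}$, and let $\varrho$ be the squared norm of $s_{1}$ for it. Then $\varrho^{2}$ is the squared norm of the section $s_{1}^{2}$ of $L_{1}^{2}$, which defines $C$ in $Y$.

There is a K\"ahler form $\omega_{0}$ on $Y$ with $\omega_{0}|_{C}=\omega_{C}$, by a standard gluing (cf.\ \cite{CGZ}). Take a K\"ahler form $\omega'$ in the given class and $\varphi\in C^{\infty}(Y)$ with $(\omega'+dd^{c}\varphi)|_{C}=\omega_{C}$. For large $R$, the form $\omega'+dd^{c}(\varphi+R\varrho^{2})$ is positive near $C$. For small $\kappa>0$, the form $\omega'+\kappa\,dd^{c}\log\varrho$ is positive off $C$. As potential for $\omega_{0}$, take a regularized maximum of $\varphi+R\varrho^{2}$ and $\kappa\log\varrho+R'$, with $R'$ large.

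\emph{(Step 2)} Choose $\epsilon_{0}>0$ so that $\omega_{0}+\epsilon_{0}c_{1}(\cO(1))$ is K\"ahler on $\PP(\cO\oplus L_{1}^{2})$. For $t>0$, consider the datum
\begin{equation}
\label{eqn:datum}
\bigl(\;\omega_{0}+\epsilon_{0}\,dd^{c}\log(t^{4}+\varrho^{2}),\quad\psi(\varrho/t^{2}),\quad\sigma/t\;\bigr).
\end{equation}
Its first entry is K\"ahler, being the pull-back of the above form by the section $[t^{2}:s_{1}^{2}]$. Its second entry equals $1$ where $\varrho\geq t^{2}$.

Near a point of $C$, take coordinates $(x,z)$ on $S$ with $\theta(x,z)=(x,-z)$. Then $(x,y)=(x,z^{2})$ are coordinates on $Y$, and $\varrho=h(x,y)|z|^{2}$ with $h$ smooth and positive. Pull back by $(x,z)\mapsto(x,tz)$. The function $\varrho/t^{2}$ becomes $h(x,t^{2}y)|z|^{2}$, and $\omega_{0}$ tends to $\omega_{C}$ as $t\to0$. So \eqref{eqn:datum} converges, in $C^{\infty}$ on compact sets, to the datum
\begin{equation}
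\label{eqn:limit}
\bigl(\;\omega_{C}+\epsilon_{0}\,dd^{c}\log(1+|v|^{4}),\quad\psi(|v|^{2}),\quad\sigma_{0}\;\bigr)
\end{equation}
for the total space of $N_{C/S}\cong K_{C}$ with the involution $v\mapsto-v$. Here $\sigma_{0}$ is, up to sign, the canonical symplectic form of $K_{C}$. The first entry is K\"ahler, being the restriction of the form on $\PP(\cO\oplus L_{1}^{2})$ to $L_{1}^{2}|_{C}=K_{C}/\pm1$.

Choose $\epsilon,\epsilon'$ so that the forms \eqref{eqn:forms} are positive for the datum \eqref{eqn:limit} over the compact set $|v|^{2}\leq2$, and also on the second factors in the proof of Lemma~\ref{lem:far}. Then they are positive for the datum \eqref{eqn:datum} for all small $t$. Over $\varrho\leq2t^{2}$ this follows from the convergence, and over $\varrho>t^{2}$ from the product structure.

\emph{(Step 3)} Let $\mu_{t}$ and $\mu_{0}$ be the measures attached to \eqref{eqn:datum} and \eqref{eqn:limit}. They are supported in $\varrho\leq t^{2}$ and in $|v|\leq1$. We claim that
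\begin{equation}
\label{eqn:convergence}
\lim_{t\to0}\mu_{t}(Y)=\mu_{0}(K_{C}/\pm1).
\end{equation}
Cover $C$ by finitely many charts as in Step 2, and take a subordinate partition of unity on a neighborhood of $C$ in $Y$. After rescaling, its members converge uniformly on compact sets to their restrictions to $C$. In a rescaled chart, the double cover is $(x,z)\mapsto(x,z^{2})$ for every $t$. So by (a), the manifolds, bundles and sections do not depend on $t$, except for the convergent nowhere vanishing forms $\sigma/t$ and $\Xi/t$. By (b), all metrics converge in $C^{\infty}$. Hence each $\Phi_{\nu}$ converges uniformly on compact sets, and each $\log|e_{\nu}|^{2}$ is the sum of a fixed locally integrable function and a function converging uniformly on compact sets. This proves \eqref{eqn:convergence}. If $C=\emptyset$, both sides are $0$.

\emph{(Step 4)} Any holomorphic isometry between open subsets of two curves lifts to their canonical bundles and preserves \eqref{eqn:limit}. By (a) and (b), it therefore preserves the push-forward of $\mu_{0}$ to the curve. Curves of the same constant curvature are locally isometric to one homogeneous space. So on each component of $C$ this push-forward is a constant multiple of $\omega_{C}$, and the constant depends only on the curvature and on $\epsilon_{0},\epsilon,\epsilon'$. By the Gauss-Bonnet formula, the curvature is determined by the genus and the area. Thus $\mu_{0}$ has the same total mass for $(S,\theta)$ and for $(S',\theta')$.

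The constant implicit in \eqref{eqn:mu} is the same for both surfaces and does not depend on $t$. The proposition follows from \eqref{eqn:convergence}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $(S_{u},\theta_{u})$ be a holomorphic family of $2$-elementary $K3$ surfaces of type $M$ over a small disc. The quotients $Y_{u}$ and the components of the fixed curves form smooth families, and $h^{2,0}(Y_{u})=0$.

A K\"ahler class of $Y_{0}$, regarded as a constant class in $H^{2}(Y_{u},\mathbf R)$, remains K\"ahler for $u$ near $0$. Indeed, by Kodaira-Spencer, a K\"ahler form in this class extends to a smooth family of K\"ahler forms. The harmonic representatives of the constant class are of type $(1,1)$ and depend continuously on $u$, so they are positive for small $u$.

For this class, the genera and areas of the components of the fixed curves do not depend on $u$. By Proposition~\ref{prop:areas}, $F(S_{u},\theta_{u},T)$ is constant near $u=0$. Hence $F$ is invariant under deformations of $(S,\theta)$. By Lemma~\ref{lem:T} it does not depend on $T$. Since all pairs of type $M$ are deformation equivalent, $F$ depends only on $M$.
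\qed

\begin{thebibliography}{99}

\bibitem{BCOV}
M. Bershadsky, S. Cecotti, H. Ooguri, C. Vafa,
\emph{Kodaira-Spencer theory of gravity and exact results for quantum string amplitudes},
Comm. Math. Phys. \textbf{165} (1994), 311--427.

\bibitem{BB}
A. Berthomieu, J.-M. Bismut,
\emph{Quillen metrics and higher analytic torsion forms},
J. Reine Angew. Math. \textbf{457} (1994), 85--184.

\bibitem{Bis95}
J.-M. Bismut,
\emph{Equivariant immersions and Quillen metrics},
J. Differential Geom. \textbf{41} (1995), 53--157.

\bibitem{Bis97}
J.-M. Bismut,
\emph{Quillen metrics and singular fibres in arbitrary relative dimension},
J. Algebraic Geom. \textbf{6} (1997), 19--149.

\bibitem{BGS88}
J.-M. Bismut, H. Gillet, C. Soul\'e,
\emph{Analytic torsion and holomorphic determinant bundles I, II, III},
Comm. Math. Phys. \textbf{115} (1988), 49--78, 79--126, 301--351.

\bibitem{BGS90}
J.-M. Bismut, H. Gillet, C. Soul\'e,
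\emph{Complex immersions and Arakelov geometry},
The Grothendieck Festschrift I, Progr. Math. \textbf{86} (1990), 249--331.

\bibitem{BG}
J.-M. Bismut, S. Goette,
\emph{Holomorphic equivariant analytic torsions},
Geom. Funct. Anal. \textbf{10} (2000), 1289--1422.

\bibitem{BL}
J.-M. Bismut, G. Lebeau,
\emph{Complex immersions and Quillen metrics},
Publ. Math. IH\'ES \textbf{74} (1991), 1--298.

\bibitem{Bor}
C. Borcea,
\emph{$K3$ surfaces with involution and mirror pairs of Calabi-Yau manifolds},
Mirror Symmetry II, AMS/IP Stud. Adv. Math. \textbf{1} (1997), 717--743.

\bibitem{CGZ}
D. Coman, V. Guedj, A. Zeriahi,
\emph{Extension of plurisubharmonic functions with growth control},
J. Reine Angew. Math. \textbf{676} (2013), 33--49.

\bibitem{EFM}
D. Eriksson, G. Freixas i Montplet, C. Mourougane,
\emph{BCOV invariants of Calabi-Yau manifolds and degenerations of Hodge structures},
Duke Math. J. \textbf{170} (2021), 379--454.

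\bibitem{FLY}
H. Fang, Z. Lu, K.-I. Yoshikawa,
\emph{Analytic torsion for Calabi-Yau threefolds},
J. Differential Geom. \textbf{80} (2008), 175--259.

\bibitem{FZ}
L. Fu, Y. Zhang,
\emph{Motivic integration and birational invariance of BCOV invariants},
arXiv:2007.04835.

\bibitem{HM}
J. Harvey, G. Moore,
\emph{Exact gravitational threshold correction in the Ferrara-Harvey-Strominger-Vafa model},
Phys. Rev. D \textbf{57} (1998), 2329--2336.

\bibitem{KM}
F. Knudsen, D. Mumford,
\emph{The projectivity of the moduli space of stable curves I},
Math. Scand. \textbf{39} (1976), 19--55.

\bibitem{Koh}
K. K\"ohler,
\emph{Analytic torsion forms for fibrations by projective curves},
arXiv:2208.14370.

\bibitem{Ma00}
X. Ma,
\emph{Submersions and equivariant Quillen metrics},
Ann. Inst. Fourier \textbf{50} (2000), 1539--1588.

\bibitem{Ma24}
X. Ma,
\emph{Quillen metrics and branched coverings},
Int. Math. Res. Not. (2024), no.\,8, 6606--6631.

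\bibitem{Nik80}
V. V. Nikulin,
\emph{Integral symmetric bilinear forms and some of their applications},
Math. USSR Izv. \textbf{14} (1980), 103--167.

\bibitem{Nik83}
V. V. Nikulin,
\emph{Factor groups of groups of automorphisms of hyperbolic forms with respect to subgroups generated by $2$-reflections},
J. Soviet Math. \textbf{22} (1983), 1401--1475.

\bibitem{RS}
D. B. Ray, I. M. Singer,
\emph{Analytic torsion for complex manifolds},
Ann. of Math. \textbf{98} (1973), 154--177.

\bibitem{Voi}
C. Voisin,
\emph{Miroirs et involutions sur les surfaces $K3$},
Ast\'erisque \textbf{218} (1993), 273--323.

\bibitem{Y04}
K.-I. Yoshikawa,
\emph{$K3$ surfaces with involution, equivariant analytic torsion, and automorphic forms on the moduli space},
Invent. Math. \textbf{156} (2004), 53--117.

\bibitem{Y15}
K.-I. Yoshikawa,
\emph{Degenerations of Calabi-Yau threefolds and BCOV invariants},
arXiv:1409.0127.

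\bibitem{Y14}
K.-I. Yoshikawa,
\emph{Analytic torsion for Borcea-Voisin threefolds},
arXiv:1410.0212.

\bibitem{Zh19}
Y. Zhang,
\emph{An extension of BCOV invariant},
arXiv:1905.03964.

\bibitem{Zh20}
Y. Zhang,
\emph{BCOV invariant and blow-up},
arXiv:2003.03805.

\end{thebibliography}

\end{document}
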